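\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\title{A Bloch--Gabber--Kato theorem for supersingular elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a supersingular elliptic curve over $\F_p$ with trace of Frobenius zero, and let $F$ be a field containing $\F_{p^2}$. For $r\geq 2$ we construct a differential symbol from the Somekawa K-group of $r$ copies of $E$ over $F$ to $\Omega^{r-1}_F/d\Omega^{r-2}_F$. We show that it is injective for every $F$ when $r=2$, and bijective for every $r$ when $F$ is separably closed. This determines the Chow group of zero-cycles of every superspecial abelian variety over a separably closed field. In particular, Roitman's torsion theorem fails over every imperfect separably closed field, including the separable closure of $\F_p(t)$.
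\end{abstract}

\maketitle

\section{Introduction}

In 1980 Roitman (\cite{Roitman}) proved that the Albanese map of a smooth projective variety over an algebraically closed field is injective on torsion zero-cycles of order prime to the characteristic. Bloch (\cite{Bloch}) gave a second proof, and Milne (\cite{Milne}) removed the restriction on the order. A norm argument extends the prime-to-$p$ statement to separably closed fields of characteristic $p$. It says nothing about $p$-torsion over such fields.

For a product of pointed curves over a field $F$, Raskind and Spiess (\cite{RS}) expressed the Albanese kernel through the K-groups $K(F;G_1,\ldots,G_r)$ that Somekawa (\cite{Somekawa}) attached to semi-abelian varieties. These groups are usually studied through the Galois symbol
\[K(F;G_1,\ldots,G_r)/n\rightarrow H^r(F,G_1[n]\otimes\cdots\otimes G_r[n]).\]
Somekawa conjectured that this map is injective; counterexamples are given in \cite{SY} and \cite{NI}. Its definition requires $n$ to be invertible in $F$.

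This article treats the case $n=p=\operatorname{char}F$ for supersingular elliptic curves. We ask what replaces the Galois symbol, whether the replacement is injective, and what becomes of Roitman's theorem. The closest earlier results are the following.

\begin{exmp}\label{ex1}
When every $G_i$ is $\G_m$, the K-group is the Milnor group $K^M_r(F)$. The theorem of Bloch, Gabber and Kato (\cite[Theorem 2.1]{BK}) identifies $K_r^M(F)/p$ with the group of logarithmic forms in $\Omega^r_F$.
\end{exmp}

\begin{exmp}
The whole of $\Omega^r_F$ can be described by zero-cycles if one allows an additive coordinate and imposes a modulus condition on the relations. See Bloch and Esnault (\cite{BE}) and Ivorra and R\"ulling (\cite{IR}). These descriptions do not concern ordinary Chow groups of projective varieties.
\end{exmp}

\begin{exmp}\label{ex3}
The Albanese kernel of a supersingular abelian variety vanishes over an algebraically closed field (see \cite{Fakhruddin}), so it is torsion over any field. On the other hand, a global $2$-form detects the class of the generic point. This idea of Mumford (\cite{Mumford}) was used in characteristic $p$ by Totaro (\cite[Lemma 2.2]{Totaro}). Together these facts produce nonzero torsion in the Albanese kernel over some separably closed fields with $[F:F^p]\geq p^2$. They give no upper bound. They also give no information when $[F:F^p]=p$, since $\Omega^2_F=0$ in that case. This includes the separable closures of all global and local fields of characteristic $p$.
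\end{exmp}

We prove an analogue of Example \ref{ex1} with $\G_m$ replaced by a supersingular elliptic curve.

\subsection{The differential symbol}
Fix an elliptic curve $E$ over $\F_p$ whose Frobenius endomorphism $\varphi$ satisfies $\varphi^2=-p$. Such a curve exists for every $p$ (\cite[Theorem 4.1]{Waterhouse}). Let $\omega$ be a nonzero invariant $1$-form on $E$. Since $E$ is supersingular, the Cartier operator kills $\omega$, so Zariski locally $\omega=df$. Evaluating $f$ defines, for every field $L$ of characteristic $p$, a homomorphism
\[\kappa:E(L)\rightarrow L/L^p,\qquad d\kappa(a)=a^*\omega.\]
Write $K_r(F)$ for the group $K(F;E,\ldots,E)$ with $r$ entries. For $r\geq2$ we show in Section \ref{symbol} that there is a homomorphism
\[s_r:K_r(F)\rightarrow\Omega_F^{r-1}/d\Omega_F^{r-2}\]
such that, for every finite extension $L/F$, separable or not,
\begin{equation}\label{formula}
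s_r\{a_1,\ldots,a_r\}_{L/F}=\Tr_{L/F}\big(\kappa(a_1)\,d\kappa(a_2)\wedge\cdots\wedge d\kappa(a_r)\big).
\end{equation}

\subsection{Statement of the main theorem}

\begin{theo}\label{main}
Let $p$ be any prime and let $F$ be a field containing $\F_{p^2}$.
\begin{enumerate}
\item The map $s_2:K(F;E,E)\rightarrow\Omega^1_F/dF$ is injective.
\item If $F$ is separably closed, then $s_r:K_r(F)\rightarrow\Omega_F^{r-1}/d\Omega_F^{r-2}$ is an isomorphism for every $r\geq2$.
\end{enumerate}
\end{theo}

The invariant of Example \ref{ex3} is $d\circ s_2$. Over a separably closed field its kernel is therefore isomorphic to $\Omega^1_F$, by the Cartier isomorphism.

For fields that are not separably closed, we do not determine the image of $s_2$ and we do not prove injectivity for $r\geq3$.

\subsection{An application to torsion zero-cycles}
An abelian variety is \emph{superspecial} if it is geometrically isomorphic to a product of supersingular elliptic curves.

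\begin{cor}\label{chow}
Let $A$ be a superspecial abelian variety of dimension $g\geq2$ over a separably closed field $F$ of characteristic $p$. Then
\[CH_0(A)\simeq\Z\oplus A(F)\oplus\bigoplus_{r=2}^g\big(\Omega_F^{r-1}/d\Omega_F^{r-2}\big)^{\oplus\binom gr},\]
and the last summand is the Albanese kernel. If $F$ is imperfect, this kernel is an infinite group of exponent $p$. Hence Roitman's theorem holds for all smooth projective varieties over a separably closed field only if that field is algebraically closed.
\end{cor}

Section \ref{apps} contains a similar result for a K3 surface and some consequences over function fields. Supersingular abelian varieties that are not superspecial are not covered.

\subsection{Comments on the method}
The group $K_2(F)$ is killed by $\varphi$. We attach a closed $1$-form $\eta$ to a rational equivalence that trivializes $\varphi z$, and we show that $z=0$ whenever $\eta$ is an $\F_{p^2}$-linear combination of logarithmic forms. Studying a torsion cycle through a trivialization of a multiple is Bloch's method (\cite{Bloch}), developed at the characteristic by Milne (\cite{Milne}) and by Gros and Suwa (\cite{GS}).

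The main point is that $C\eta-C^{-1}\eta$ is a constant multiple of $s_2(z)$, where $C$ is the Cartier operator. To prove this, we show that for the generic symbol the poles of $C\eta$ and $C^{-1}\eta$ cancel. For function fields of curves, the expression $C(f\,dg)$ underlying $s_2$ is Raynaud's pairing on locally exact forms (\cite{Raynaud}).

\subsection{Notation}
We put $\F=\F_{p^2}$, and from now on all fields contain $\F$. Differential forms are absolute. We write $Z^i$ and $B^i$ for the closed and the locally exact $i$-forms. The Albanese kernel of a variety $Y$ is denoted by $T(Y)$. Milnor K-groups always carry the superscript $M$.

The ring $R=\End(E_\F)$ is a maximal order in the quaternion algebra ramified at $p$ and $\infty$. For $\psi\in R$ define $\bar\psi\in\F$ by $\psi^*\omega=\bar\psi\,\omega$. This gives an isomorphism $R/R\varphi\simeq\F$.

\section{Background material}

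\subsection{Differential forms}\label{forms}
For a field, for a smooth $\F_p$-scheme, and for the product of such a scheme with a field, there is a Cartier isomorphism (\cite[Theorem 7.2]{Katz})
\[C^{-1}:\Omega^i\xrightarrow{\ \sim\ }Z^i/B^i,\qquad c\dlog u_1\wedge\cdots\wedge\dlog u_i\mapsto c^p\dlog u_1\wedge\cdots\wedge\dlog u_i.\]
We write $C:Z^i\rightarrow\Omega^i$ for the map induced by its inverse. On these schemes a section of $\Omega^i/B^i$ is determined by its value at the generic points. On a smooth variety the Frobenius push-forward of $\Omega^i/B^i$ is locally free, so a rational section which is regular in codimension one is regular.

The Bloch--Gabber--Kato theorem states that for every field $L$
\begin{equation}\label{BGK}
\dlog:K_i^M(L)/p\xrightarrow{\ \sim\ }\ker\big(C^{-1}-1:\Omega^i_L\rightarrow\Omega^i_L/B^i_L\big).
\end{equation}
The right-hand side consists of the closed forms fixed by $C$.

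\begin{lem}\label{kernel}
Let $\eta\in Z^1_F$ satisfy $C\eta=C^{-1}\eta$ in $\Omega^1_F/B^1_F$. Then $\eta=\sum_j\lambda_j\dlog u_j$ with $\lambda_j\in\F$ and $u_j\in F^\times$.
\end{lem}
\begin{proof}
The hypothesis says that $C\eta$ is closed and $C^2\eta=\eta$. The closed forms with this property make up an $\F$-vector space on which $C$ is a semilinear involution. By Galois descent for $\F/\F_p$, this space is spanned by the forms fixed by $C$. These are logarithmic by \eqref{BGK}.
\end{proof}

\subsection{Traces and residues}\label{traces}
We use the traces and residues of \cite[\S\S16--17]{Kunz}; see also \cite[\S2]{IR}. All statements reduce to finitely generated fields by a limit argument.

A finite extension $L/F$ has a trace $\Tr_{L/F}:\Omega^\bullet_L\rightarrow\Omega^\bullet_F$ extending the usual trace in degree $0$. It is $\Omega_F^\bullet$-linear and transitive. It commutes with $d$ and with separable extension of the base field, and $\Tr_{L/F}\dlog u=\dlog N_{L/F}u$.

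The trace also commutes with $C^{-1}$, and hence with $C$. For separable $L/F$ this follows from $\Tr(y^p)=\Tr(y)^p$. If $L=F(y)$ has degree $p$ and $y^p=x\in F$, then $\Omega_L^\bullet$ is generated over $\Omega_F^\bullet$ by $y^j$ and $y^j\dlog y$ for $0\leq j<p$. All these generators have trace zero, except that $\Tr\dlog y=\dlog x$. The assertion follows because $x^j\dlog x$ is exact for $0<j<p$.

Let $Y$ be a regular proper integral curve over $F$. Each closed point $y$ has a residue map
\[\Res_y:\Omega^{i+1}_{F(Y)}\rightarrow\Omega^i_F.\]
It is right $\Omega_F^\bullet$-linear, anticommutes with $d$, and is the classical residue for $i=0$. If $\alpha$ is regular at $y$ and $t$ is a uniformizer, then
\[\Res_y\alpha=0,\qquad\Res_y(\dlog t\wedge\alpha)=\Tr_{F(y)/F}(y^*\alpha).\]
The residue theorem states that $\sum_y\Res_y=0$.

We also use the Poincar\'e residue of a form $\dlog t\wedge\alpha+\beta$ with $\alpha,\beta$ regular. It is $y^*\alpha\in\Omega^\bullet_{F(y)}$, and it vanishes exactly when the form is regular at $y$.

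\subsection{The K-groups}\label{Kgroups}
Let $\varepsilon_i:E^r\rightarrow E^r$ replace the $i$-th coordinate by $0$. The maps $\varepsilon_{i*}$ are commuting idempotents of $CH_0(E^r_F)$. We set
\[K_r(F)=\prod_{i=1}^r(1-\varepsilon_{i*})\,CH_0(E_F^r).\]
This is the summand which Raskind and Spiess identify with the Somekawa K-group. We take it as the definition and do not use the identification.

The group $K_r(F)$ is generated by the symbols
\[\{a_1,\ldots,a_r\}_{L/F}=N_{L/F}\big(([a_1]-[0])\times\cdots\times([a_r]-[0])\big),\qquad a_i\in E(L),\]
where $L/F$ is finite and $N_{L/F}$ is push-forward. Symbols are additive in each entry and satisfy the projection formula. When $L=F$ we omit the subscript and call the symbol \emph{rational}.

We have $K_0(F)=\Z$ and $K_1(F)=E(F)$. The idempotents give a decomposition
\begin{equation}\label{decomp}
CH_0(E^g_F)\simeq\bigoplus_{r=0}^gK_r(F)^{\oplus\binom gr},
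\end{equation}
in which the terms with $r\geq2$ form the Albanese kernel.

\subsection{Construction of the symbol}\label{symbol}

\begin{lem}\label{functional}
Let $V$ be a smooth projective variety over $\F$ and let $\theta\in H^0(V,\Omega^i/B^i)$. The rule $[x]\mapsto\Tr_{F(x)/F}(x^*\theta)$ defines a homomorphism
\[s_\theta:CH_0(V_F)\rightarrow\Omega_F^i/B^i_F.\]
It carries norms to traces and commutes with separable extension of $F$.
\end{lem}
\begin{proof}
The compatibilities follow from those of the trace. Let $Y\rightarrow V_F$ be a morphism from a regular proper integral curve, and let $u\in F(Y)^\times$. Represent the pull-back of $\theta$ by a rational form $\alpha$. At each closed point $y$ write $\alpha=\alpha_y+d\beta_y$ with $\alpha_y$ regular, taking $\beta_y=0$ for almost all $y$. The form $\dlog u\wedge d\beta_y$ is exact, and hence so is its residue. Modulo $B_F^i$ we obtain
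\[0=\sum_y\Res_y(\dlog u\wedge\alpha)\equiv\sum_y\ord_y(u)\Tr_{F(y)/F}(y^*\alpha_y).\]
The last sum is the value of $s_\theta$ on the push-forward of $\operatorname{div}(u)$.
\end{proof}

Let $\omega_i$ be the pull-back of $\omega$ from the $i$-th factor of $E^r$, where $r\geq2$. Let $f_1$ be a local primitive of $\omega_1$. It is unique up to a $p$-th power, so the forms $f_1\,\omega_2\wedge\cdots\wedge\omega_r$ glue to a section
\[\theta_r\in H^0(E^r_\F,\Omega^{r-1}/B^{r-1}),\qquad d\theta_r=\omega_1\wedge\cdots\wedge\omega_r.\]
We define $s_r$ as the restriction of $s_{\theta_r}$ to $K_r(F)$. The pull-back of $\theta_r$ to any coordinate hyperplane vanishes, which gives \eqref{formula}.

\begin{lem}\label{kappa}
The map $\kappa:E(F)\rightarrow F/F^p$ is a homomorphism with kernel $\varphi E(F)$. It is surjective if $F$ is separably closed.
\end{lem}
\begin{proof}
The map $a\mapsto a^*\omega$ is additive, and $d$ is injective on $F/F^p$. So $\kappa$ is additive. Since $\omega$ generates $\Omega^1_E$, we have $a^*\omega=0$ if and only if $a\in E(F^p)=\varphi E(F)$.

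A local primitive $f:U\rightarrow\mathbb{A}^1$ of $\omega$ is \'etale. If $F$ is separably closed, every coset of $F^p$ is infinite and so meets the open set $f(U)$. The fiber over such a point is nonempty and \'etale over $F$, and therefore has an $F$-point.
\end{proof}

\subsection{The group $SK_1$}\label{SK1}
For a field $L$, let $SK_1(E_L)$ be the cokernel of the tame symbol
\[K^M_2(L(E))\rightarrow\bigoplus_yL(y)^\times,\]
where $y$ runs over the closed points of $E_L$. We write $(y,u)$ for its generators. The residue theorem, applied to forms $\dlog g\wedge\dlog h\wedge\omega$, shows that
\[\sigma:SK_1(E_L)\rightarrow\Omega^2_L,\qquad(y,u)\mapsto\Tr_{L(y)/L}(y^*\omega\wedge\dlog u)\]
is well defined. It carries norms for finite extensions of $L$ to traces. The following result is proved in the appendix.

\begin{theo}\label{sigma}
For every field $L$, the kernel of $\sigma$ is contained in $\varphi_*SK_1(E_L)$.
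\end{theo}

Let $E'$ be a second copy of $E$, with invariant form $\omega'$, and put $X=(E\times E')_\F$. Set
\[D(F)=\bigoplus_xCH_0(E_{F(x)}),\]
where $x$ runs over the closed points of $E'_F$. Taking the divisor of $u$ on the closure of $y$ in $X_F$ gives the localization complex (see \cite{Rost})
\begin{equation}\label{complex}
SK_1(E_{F(E')})\xrightarrow{\ \partial\ }D(F)\rightarrow CH_0(X_F).
\end{equation}
Its maps commute with norms and with $\varphi_*$, acting on the first factor. The map $\varphi_*$ is injective on $D(F)$, because $CH_0(E_{F(x)})=\Z\oplus E(F(x))$ and $\varphi$ is injective on points with values in a field.

\section{Proofs of the main results}

\subsection{Relations coming from endomorphisms}
For $c,e\in E(F)$, let $c\otimes[e]\in D(F)$ be the cycle $[c]-[0]$ placed in the component $x=e$. Put
\[z(c,e)=c\otimes[e]-c\otimes[0].\]
This element is additive in $c$ and maps to $\{c,e\}\in CH_0(X_F)$.

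Fix a uniformizer $\tau\in\F_p(E')$ at the origin. Let $h_{c,e}\in F(E')^\times$ be the function with divisor $[c]+[e]-[c+e]-[0]$ whose expansion in $\tau$ has leading coefficient $1$. Let $\xi\in E(F(E'))$ be the tautological point. For $\psi\in R$ define
\[w_\psi(c,e)=\big(\psi(c+e-\xi),h_{c,e}\big)-(0,h_{c,e})\in SK_1(E_{F(E')}).\]
Evaluating $\psi(c+e-\xi)$ on the divisor of $h_{c,e}$ gives
\begin{equation}\label{boundary}
\partial w_\psi(c,e)=z(\psi e,c)+z(\psi c,e).
\end{equation}
This is the familiar relation supplied by the graph of $\psi$. We will need the elements $w_\psi(c,e)$ themselves as well as their boundaries.

\begin{lem}\label{relations}
Let $a,b\in E(F)$. There is an integral linear combination $v$ of elements $w_\psi(c,e)$, with $\psi\in R$ and $c,e\in Ra+Rb$, such that $\partial v=\varphi_*z(a,b)$. Moreover, for every $\psi\in R$,
\[\{a,b\}=-\{b,a\},\qquad\{\psi a,b\}=\{a,\psi b\},\qquad\{\varphi a,b\}=0.\]
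\end{lem}
\begin{proof}
Write $\equiv$ for congruence modulo the boundaries of such combinations. By \eqref{boundary}, applied first to $\psi$ and then to $1$,
\[z(\psi c,e)\equiv-z(\psi e,c)\equiv z(c,\psi e).\]
This gives the first two identities. It also gives
\[z(\psi\psi'c,e)\equiv z(\psi'c,\psi e)\equiv z(c,\psi'\psi e)\equiv z(\psi'\psi c,e).\]
The elements $\psi$ with $z(\psi c,e)\equiv0$ for all $c,e\in Ra+Rb$ therefore form a right ideal $J$ containing all commutators. So $J$ is a nonzero two-sided ideal and $R/J$ is commutative.

For $\ell\neq p$, the ring $R\otimes\Z_\ell\simeq M_2(\Z_\ell)$ has no nonzero commutative quotient. The nonzero two-sided ideals of $R\otimes\Z_p$ are generated by powers of $\varphi$, and $R/R\varphi^2=R/pR$ is not commutative. Hence $\varphi\in J$. Since $z(\varphi a,b)=\varphi_*z(a,b)$, the remaining assertions follow.
\end{proof}

By taking external products and norms, we obtain the same identities in any two entries of a symbol in $K_r(F)$. Thus for $r\geq2$ the group $K_r(F)$ is a vector space over $R/R\varphi=\F$, and its symbols are $\F$-multilinear and skew-symmetric.

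\subsection{The generic symbol}
Let $F_0=\F(X)$ and let $(a,b)\in X(F_0)$ be the generic point. Choose $v_0$ as in Lemma \ref{relations}, so that $\partial v_0=\varphi_*z(a,b)$.

\begin{prop}\label{generic}
We have $\sigma(v_0)=\omega'\wedge\eta_0$ for a closed form $\eta_0\in\Omega^1_{F_0}$. The class
\[\theta=C\eta_0-C^{-1}\eta_0\in\Omega^1_{F_0}/B^1_{F_0}\]
is a global section of $\Omega^1/B^1$ on $X$. There is a constant $\mu\in\F$ such that $s_\theta=\mu s_2$ on $K_2(F)$ for every field $F$.
\end{prop}
\begin{proof}
By construction,
\begin{equation}\label{shape}
\sigma(v_0)=\sum_in_i\,y_i^*\omega\wedge\dlog h_i.
\end{equation}
Here $n_i\in\Z$, each $h_i$ is one of the functions $h_{c,e}$, and each $y_i$ is an $R$-linear combination of $a$, $b$ and $\xi$. In particular, $y_i^*\omega$ is an $\F$-linear combination of the invariant forms $\omega_1=a^*\omega$, $\omega_2=b^*\omega$ and $\omega'$ on $X\times E'$.

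\underline{Step 1:} \emph{The shape of $\sigma(v_0)$.}
On the curve $E'_{F_0}$, the form \eqref{shape} has at most logarithmic poles, all at rational points. Up to sign, its Poincar\'e residue at $x$ is the pull-back of $\omega$ by the point
\[\sum_in_i\ord_x(h_i)\,y_i(x)\in E(F_0).\]
This point is the $x$-component of $\partial v_0$, so it lies in $\varphi E(F_0)$. The residue therefore vanishes, and $\sigma(v_0)$ is regular on $E'_{F_0}$. It follows that
\[\sigma(v_0)=\omega'\wedge\eta_0+\beta,\qquad\eta_0\in\Omega^1_{F_0},\quad\beta\in\Omega^2_{F_0}.\]

Since $d\tau$ is a multiple of $\omega'$, replacing $h_i$ by $h_i\tau^{-\ord_0(h_i)}$ in \eqref{shape} changes the sum by a multiple of $\omega'$. The new functions take the value $1$ at the origin. Pulling back to the origin therefore gives $\beta=0$. Finally, \eqref{shape} is closed, so $d\eta_0=0$.

\underline{Step 2:} \emph{The poles cancel.}
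Let $H\subset X$ be a prime divisor with local equation $t$. At the generic point of $H\times E'$, each $h_i$ is a power of $t$ times a unit. So \eqref{shape} differs from a regular form by $\gamma\wedge\dlog t$, where $\gamma$ is an $\F$-linear combination of $\omega_1,\omega_2,\omega'$. Let $\lambda\in\F$ be the coefficient of $\omega'$ in $\gamma$. Comparing the components involving $\omega'$, we find
\[\eta_0=\lambda\dlog t+\eta_H,\]
where $\eta_H$ is closed and regular at the generic point of $H$. Consequently
\[\theta=(\lambda^{1/p}-\lambda^p)\dlog t+C\eta_H-C^{-1}\eta_H.\]
The first term vanishes because $\lambda^{p^2}=\lambda$. Thus $\theta$ is regular in codimension one, and hence on all of $X$.

\underline{Step 3:} \emph{Comparison with $\theta_2$.}
The form $d\theta$ is a global $2$-form on $X$, so $d\theta=\mu\,\omega_1\wedge\omega_2$ for some $\mu\in\F$. Then $\theta-\mu\theta_2$ is a global section of $Z^1/B^1\simeq\Omega^1_X$. We get
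\[\theta=\mu\theta_2+C^{-1}(\lambda_1\omega_1)+C^{-1}(\lambda_2\omega_2),\qquad\lambda_1,\lambda_2\in\F.\]
Each of the last two terms is pulled back from one factor of $X$. Push-forward to either factor kills $K_2(F)$, so these terms do not contribute to $s_\theta$ on $K_2(F)$.
\end{proof}

\subsection{The case of two factors}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\zeta\in K_2(F)$ satisfy $s_2(\zeta)=0$.

\underline{Step 1:} \emph{Reduction to generic symbols.}
The map $K_2(F)\rightarrow K_2(F(X))$ is injective, since specialization at the origin of $X_F$ is a left inverse (\cite[\S20.3]{Fulton}). Let $(g_1,g_2)\in X(F(X))$ be the generic point. If $L/F$ is finite and $c,e\in E(L)$, then over $L(X)$ we have
\[\{c,e\}=([c+g_1]-[g_1])\times([e+g_2]-[g_2]).\]
All four points on the right lie over the generic point of $X$. After replacing $F$ by $F(X)$, we may therefore assume that
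\[\zeta=\sum_jm_jN_{L_j/F}[x_j]\quad\text{in }CH_0(X_F).\]
Here $m_j\in\Z$, the extensions $L_j/F$ are finite, and each $x_j=(a_j,b_j)\in X(L_j)$ is given by an embedding $F_0\hookrightarrow L_j$. Applying the projector onto $K_2(F)$, we also get
\[\zeta=\sum_jm_j\{a_j,b_j\}_{L_j/F}.\]

\underline{Step 2:} \emph{A trivialization of $\varphi_*\zeta$.}
Let $v_j$ and $\eta_j$ be the images of $v_0$ and $\eta_0$ under $F_0\hookrightarrow L_j$. Put
\[z=\sum_jm_jN_{L_j/F}\,z(a_j,b_j),\qquad v=\sum_jm_jN_{L_j/F}\,v_j,\qquad\eta=\sum_jm_j\Tr_{L_j/F}\eta_j.\]
Then $z\in D(F)$ represents $\zeta$, the form $\eta$ is closed, and
\[\partial v=\varphi_*z,\qquad\sigma(v)=\omega'\wedge\eta.\]
Traces commute with $C$ and $C^{-1}$, so Proposition \ref{generic} gives
\[C\eta-C^{-1}\eta=\sum_jm_j\Tr_{L_j/F}(x_j^*\theta)=s_\theta(\zeta)=\mu s_2(\zeta)=0.\]

\underline{Step 3:} \emph{Dividing by $\varphi$.}
By Lemma \ref{kernel} we can write $\eta=\sum_l\bar\psi_l\dlog u_l$ with $\psi_l\in R$ and $u_l\in F^\times$. The element $(\psi_l\xi,u_l)$ has boundary zero, because $u_l$ is constant. Its image under $\sigma$ is $\omega'\wedge\bar\psi_l\dlog u_l$. Subtracting these elements from $v$, we may assume that $\sigma(v)=0$.

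Theorem \ref{sigma} now gives $v=\varphi_*v'$ for some $v'$. Hence $\varphi_*(z-\partial v')=0$. As $\varphi_*$ is injective on $D(F)$, we have $z=\partial v'$, and \eqref{complex} shows that $\zeta=0$.
\end{proof}

\subsection{The case of several factors}

\begin{lem}\label{alternating}
For $r\geq3$, a rational symbol in $K_r(F)$ with two equal entries is zero.
\end{lem}
\begin{proof}
For odd $p$ this follows from skew-symmetry. Let $p=2$. Symbols are then symmetric, and it suffices to treat $r=3$. Push the relation $[a+b]-[a]-[b]+[0]=0$ forward along the diagonal $E\rightarrow E^3$ and project to $K_3(F)$. This gives
\[\{a+b,a+b,a+b\}=\{a,a,a\}+\{b,b,b\},\]
that is, $\{a,a,b\}=\{a,b,b\}$. Replacing $a$ by $\psi a$, we get $(\bar\psi^2-\bar\psi)\{a,a,b\}=0$. It remains to choose $\bar\psi\in\F_4\setminus\F_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $F$ be separably closed. Given $c_1,\ldots,c_r\in F$, Lemma \ref{kappa} provides points $a_i\in E(F)$ with $\kappa(a_i)=c_i$, unique modulo $\varphi E(F)$. By Lemma \ref{relations}, the symbol
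\[\langle c_1,\ldots,c_r\rangle=\{a_1,\ldots,a_r\}\]
is well defined and additive in each entry.

\underline{Step 1:} \emph{A section of $s_r$.}
By part (1) and \eqref{formula}, the Leibniz rule in $\Omega^1_F$ implies
\[\langle c_1,cc'\rangle=\langle c_1c,c'\rangle+\langle c_1c',c\rangle.\]
Taking external products, we get the same relation between the first entry and any other entry of $\langle c_1,\ldots,c_r\rangle$. This symbol is alternating in $c_2,\ldots,c_r$ by Lemma \ref{alternating}.

These are the defining relations of the abelian group $\Omega_F^{r-1}$ on the generators $c_1\,dc_2\wedge\cdots\wedge dc_r$. Moreover $\langle1,c_2,\ldots,c_r\rangle=0$, since $1\in F^p$. We obtain a homomorphism
\[\iota_F:\Omega^{r-1}_F/d\Omega_F^{r-2}\rightarrow K_r(F),\qquad c_1\,dc_2\wedge\cdots\wedge dc_r\mapsto\langle c_1,\ldots,c_r\rangle,\]
with $s_r\circ\iota_F=\mathrm{id}$. Its image is the subgroup $S_r(F)$ generated by rational symbols.

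\underline{Step 2:} \emph{Rational symbols generate.}
We prove $S_r(F)=K_r(F)$ for all separably closed $F$ by induction on $r$. For $r=2$ this follows from the injectivity of $s_2$.

Let $r\geq3$. Every finite extension of $F$ is a tower of purely inseparable extensions of degree $p$, and all fields in the tower are separably closed. It therefore suffices to show that
\[N_{L/F}S_r(L)\subset S_r(F)\]
when $L=F(y)$ has degree $p$. The $L$-vector space $\Omega^1_L$ is spanned by $dy$ and $dF$. Since $r-1\geq2$, the group $\Omega_L^{r-1}$ is generated by forms $c_1\,dc_2\wedge\cdots\wedge dc_r$ with $c_r\in F$. Applying $\iota_L$ and Lemma \ref{kappa}, we see that $S_r(L)$ is generated by symbols $\{a_1,\ldots,a_r\}$ with $a_r\in E(F)$. For such a symbol, the projection formula gives
\[\{a_1,\ldots,a_r\}_{L/F}=\{a_1,\ldots,a_{r-1}\}_{L/F}\times([a_r]-[0]).\]
The first factor lies in $S_{r-1}(F)$ by induction, so the product lies in $S_r(F)$. Thus $\iota_F$ is surjective and is inverse to $s_r$.
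\end{proof}

\section{Applications}\label{apps}

\subsection{Separably closed fields}

\begin{proof}[Proof of Corollary \ref{chow}]
By a theorem of Deligne (\cite[Theorem 3.5]{Shioda79}), all products of $g\geq2$ supersingular elliptic curves over $\overline F$ are isomorphic. Homomorphisms of abelian varieties over a separably closed field do not change under field extension, so $A\simeq E_F^g$. The formula follows from \eqref{decomp} and Theorem \ref{main}(2).

If $F$ is imperfect, then $\Omega^1_F$ is a nonzero vector space over the infinite field $F$, and $C^{-1}$ embeds it in $\Omega_F^1/dF$.
\end{proof}

For odd $p$, the Kummer surface of $E\times E$ is a K3 surface, and it is unirational by a theorem of Shioda (\cite{Shioda77}).

\begin{cor}
Let $p$ be odd, let $F$ be separably closed, and let $S$ be the Kummer surface of $X_F$. Then the group $A_0(S)$ of zero-cycles of degree zero modulo rational equivalence is isomorphic to $\Omega^1_F/dF$.
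\end{cor}
\begin{proof}
Let $\widetilde X$ be the blow-up of $X_F$ at its $2$-torsion points, and let $\pi:\widetilde X\rightarrow S$ be the double cover. We have $CH_0(\widetilde X)=CH_0(X_F)$, together with $\pi_*\pi^*=2$ and $\pi^*\pi_*=1+[-1]_*$. The involution acts by $-1$ on $K_1(F)$ and trivially on $K_2(F)$. Hence
\[A_0(S)[1/2]\simeq K_2(F)\simeq\Omega^1_F/dF.\]
Since $K_2(\overline F)=0$, the same formulas show that $4$ kills $A_0(S_{\overline F})$. This group is divisible, so it is zero. Every element of $A_0(S)$ thus vanishes over a finite purely inseparable extension and has $p$-power order. Therefore $A_0(S)=A_0(S)[1/2]$.
\end{proof}

\subsection{Function fields}

\begin{cor}
Let $F$ be a field containing $\F_{p^2}$.
\begin{enumerate}
\item For every separable extension $F'/F$, the map $T(X_F)\rightarrow T(X_{F'})$ is injective.
\item If $F$ is the function field of a smooth projective geometrically connected curve $Y$ over a perfect field $k\supset\F_{p^2}$, then $C\circ s_2$ embeds $T(X_F)$ in $H^0(Y,\Omega^1_Y)$.
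\end{enumerate}
In particular, if $k=\F_q$ and $Y$ has genus $g$, then the order of $T(X_F)$ divides $q^g$, and $T(X_F)$ injects into $T(X_{F_v})$ for each place $v$ of $F$.
\end{cor}
\begin{proof}
(1) The maps $\Omega^i_F\rightarrow\Omega^i_{F'}$ are injective, and a form is exact if and only if it is closed and killed by $C$. So $\Omega^1_F/dF\rightarrow\Omega^1_{F'}/dF'$ is injective. Now apply Theorem \ref{main}(1).

(2) Here $\Omega_F^2=0$, so $C:\Omega^1_F/dF\rightarrow\Omega^1_F$ is bijective. A pair $a,b\in E(L)$ extends to a morphism $Y'\rightarrow X$ from the smooth projective model $Y'$ of $L$. Applying $C$ to the pull-back of $\theta_2$ gives a regular form on $Y'$. Its trace is $C(s_2\{a,b\}_{L/F})$, and the trace of a regular form is regular on $Y$.

The last assertion follows because $F_v/F$ is separable.
\end{proof}

\appendix
\section{The group $SK_1$ of a supersingular elliptic curve}

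Here we prove Theorem \ref{sigma}. Put $Y=E\times_{\F_p}\Spec L$, so that
\begin{equation}\label{split}
\Omega^2_Y=\big(\cO_Y\,\omega\wedge\Omega^1_L\big)\oplus\big(\cO_Y\otimes_L\Omega^2_L\big).
\end{equation}
Write $\delta=(\delta_y)$ for the tame symbol, normalized so that $\delta_y\{t,u\}=u(y)$ for a uniformizer $t$ and a unit $u$. For $\rho\in K_2^M(L(Y))$, the form $\dlog\rho$ has logarithmic poles, with Poincar\'e residues $\dlog\delta_y\rho$.

\begin{lem}\label{torsionfree}
The group $SK_1(Y)$ has no $p$-torsion.
\end{lem}
\begin{proof}
Let $v\in\bigoplus_yL(y)^\times$ satisfy $pv=\delta\rho$. Then $\dlog\rho$ is regular on $Y$. By \eqref{split} it equals $\omega\wedge\alpha+\beta$, with $\alpha\in\Omega^1_L$ and $\beta\in\Omega^2_L$. Since $\dlog\rho$ is closed, so are $\alpha$ and $\beta$. Since it is fixed by $C$ and $C\omega=0$, we have
\[\omega\wedge\alpha+\beta=C\beta.\]
Thus $\alpha=0$ and $C\beta=\beta$. Applying \eqref{BGK} to $L$ and to $L(Y)$, we can write $\rho=\rho_0+p\rho_1$ with $\rho_0\in K_2^M(L)$. Then $pv=p\,\delta\rho_1$. The group $\bigoplus_yL(y)^\times$ has no $p$-torsion, so $v=\delta\rho_1$.
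\end{proof}

\begin{proof}[Proof of Theorem \ref{sigma}]
Let $v=\sum_y(y,u_y)$ satisfy $\sigma(v)=0$. The elements $(0,u)=\varphi_*(0,u)$ with $u\in L^\times$ are killed by $\sigma$. Adding one of them, we may assume that $\prod_yN_{L(y)/L}u_y=1$. Subtracting a tame symbol, we may also assume that $u_0=1$. By Weil reciprocity this does not change the product.

\underline{Step 1:} \emph{A form with prescribed residues.}
When $u_y\neq1$, choose a uniformizer $t_y$ and a unit $\tilde u_y$ lifting $u_y$, and put
\[\Theta_y=\dlog t_y\wedge\dlog\tilde u_y.\]
Put $\Theta_y=0$ otherwise. Then
\[\sum_y\Res_y\Theta_y=\dlog\prod_yN_{L(y)/L}u_y=0,\qquad\sum_y\Res_y(\omega\wedge\Theta_y)=-\sigma(v)=0.\]
By Serre duality, a finite family of principal parts $(g_y)$ of functions on $Y$ comes from a rational function if and only if $\sum_y\Res_y(g_y\omega)=0$. Expand the $\Theta_y$ according to \eqref{split}, using bases of $\Omega_L^1$ and $\Omega^2_L$. The two equalities above give this condition for every coefficient. So there is a form $\Theta\in\Omega^2_{L(Y)}$ such that $\Theta-\Theta_y$ is regular at $y$ for all $y$. Subtracting an element of $\Omega^2_L$, we may assume that its pull-back to the origin is zero.

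\underline{Step 2:} \emph{The form $\varphi^*\Theta$ is logarithmic.}
The operator $C^{-1}-1$ kills each $\Theta_y$. Hence $\gamma=(C^{-1}-1)\Theta$ is a global section of $\Omega^2_Y/B^2_Y$, and its pull-back to the origin is zero.

Let $U=\Spec Q$ be an affine open subset of $E$. Discarding the terms involving $\omega$ defines a map of complexes
\begin{equation}\label{projection}
\Omega^\bullet_{Q\otimes L}\rightarrow\big(Q\otimes_{\F_p}\Omega_L^\bullet,\ 1\otimes d\big).
\end{equation}
As $U$ varies, these maps send $\gamma$ to a global section of $\cO_E\otimes_{\F_p}(\Omega^2_L/B^2_L)$. This section is constant and vanishes at the origin, so it is zero.

Since $d\varphi=0$, the map $\varphi^*$ is the composite of \eqref{projection} with the map of complexes $g\otimes\alpha\mapsto g^p\alpha$. Therefore $\varphi^*\gamma=0$. By \eqref{BGK}, we have $\varphi^*\Theta=\dlog\rho$ for some $\rho\in K_2^M(L(Y))$.

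\underline{Step 3:} \emph{Conclusion.}
Let $y'$ be the unique point of $Y$ with $\varphi(y')=y$, and let $e_y$ be its ramification index. The Poincar\'e residue of $\varphi^*\Theta$ at $y'$ is $e_y\dlog u_y$. As $\dlog$ is injective on $L(y')^\times/p$, we obtain
\[\sum_y(y',u_y^{e_y})=\delta\rho+pv'\]
for some $v'\in\bigoplus_yL(y)^\times$. Apply $\varphi_*$. Since $e_y[L(y'):L(y)]=p$, the left-hand side becomes $pv$. Hence $pv=p\,\varphi_*v'$ in $SK_1(Y)$, and Lemma \ref{torsionfree} gives $v=\varphi_*v'$.
\end{proof}

\end{document}
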